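\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\begin{document}

\title{A short proof of Borg's theorem on isolation of graphs dominated by a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $F$ and $G$, the $F$-isolation number $\iota(G,F)$ is the least number of vertices of $G$ whose closed neighbourhoods together meet every copy of $F$ in $G$. Suppose that $F$ has $k$ edges and a vertex adjacent to all its other vertices, and that $G$ is connected and has $m$ edges. Confirming a conjecture of Zhang and Wu, Borg showed that $\iota(G,F) \leq \lfloor \frac{m+1}{k+2} \rfloor$, except when $G$ is a copy of $F$, or $F$ is a $3$-vertex path and $G$ is a $6$-cycle. We give a short, self-contained proof that covers all $k \geq 0$ at once. We choose a copy of $F$ whose deletion leaves as large a component as possible. No other component then contains a copy of $F$, and the induction step has only two cases.
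\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms are as in \cite{West}. A graph $G$ has vertex set $V(G)$ and edge set $E(G)$, and we put $e(G) = |E(G)|$. For $X \subseteq V(G)$, the set $N[X]$ consists of the vertices of $X$ and their neighbours, and $G - X$ is the subgraph induced by $V(G) \setminus X$. We write $N[x]$ and $G - x$ when $X = \{x\}$. The complete graph, the path and the cycle on $n$ vertices are $K_n$, $P_n$ and $C_n$. An \emph{$F$-copy} is a graph $H$ isomorphic to $F$, written $H \simeq F$. Copies of $F$ in $G$ are subgraphs of $G$ and need not be induced.

A set $D \subseteq V(G)$ is \emph{$F$-isolating} if $G - N[D]$ contains no $F$-copy. The minimum size of such a set is the \emph{$F$-isolation number} $\iota(G,F)$. In particular, $\iota(G,K_1)$ is the domination number $\gamma(G)$. A vertex of $F$ is \emph{universal} if it is adjacent to every other vertex of $F$, so $F$ has a universal vertex precisely when $\gamma(F) = 1$.

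Isolation numbers were defined by Caro and Hansberg \cite{CH}, and the early bounds were in terms of the order $n$ of a connected graph $G$. Borg, Fenech and Kaemawichanurat \cite{BFK} showed that $\iota(G,K_t) \leq n/(t+1)$, except when $G \simeq K_t$, or $t = 2$ and $G \simeq C_5$. For $t = 1$ this is Ore's theorem \cite{Ore}, and for $t = 2$ it is due to Caro and Hansberg \cite{CH} and to \.{Z}yli\'{n}ski \cite{Z}.

Our concern is with bounds in terms of the number $m$ of edges of $G$. If $F$ has $k$ edges, then, apart from small exceptions,
\begin{equation} \iota(G,F) \leq \frac{m+1}{k+2} \label{bound}
\end{equation}
was established for complete graphs $F$ in \cite{BFK2} (see \cite{Borgreg} for an extension), and for stars by Zhang and Wu \cite{ZW}. Zhang and Wu conjectured that (\ref{bound}) extends to every $F$ with a universal vertex, and Borg \cite{Borg} proved this. Borg and Farrugia \cite{BF} later used his theorem to characterize equality in (\ref{bound}) for $k \geq 3$, and Baluci and Borg \cite{BB} extended the case of complete graphs to uniform hypergraphs. The following graphs, taken from \cite{Borg}, show that the bound is sharp.

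\begin{construction}[\cite{Borg}] \label{const} \emph{Let $F$ be a connected graph with $k$ edges and at least one vertex, let $m \geq 0$, and write $m + 1 = q(k+2) + r$ with $0 \leq r \leq k+1$. If $q = 0$, then every connected graph with $m$ edges is called \emph{$(m,F)$-special}. If $q \geq 1$, then take a tree with vertices $v_1, \dots, v_q$ and $F$-copies $F_1, \dots, F_q$, all vertex-disjoint. Join each $v_i$ to one vertex of $F_i$, and attach a connected graph with $r$ edges that shares only $v_q$ with the rest. The result is connected, has $(q-1) + q(k+1) + r = m$ edges, and is called \emph{$(m,F)$-special}.}
\end{construction}

Given $F$, call a graph $H$ \emph{exceptional} if $H \simeq F$, or if $F \simeq P_3$ and $H \simeq C_6$. (In the language of \cite{Borg}, the pair $(H,F)$ is special.)

\begin{theorem}[\cite{Borg}] \label{main}
Let $F$ be a graph with $k$ edges and $\gamma(F) = 1$. Every connected graph $G$ with $m$ edges that is not exceptional satisfies
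\[ \iota(G,F) \leq \left\lfloor \frac{m+1}{k+2} \right\rfloor, \]
with equality if $G$ is $(m,F)$-special.
\end{theorem}

The only earlier proof of the full theorem that we know of is the one in \cite{Borg}. It quotes \cite{BFK2} for $k \leq 1$. For $k \geq 2$, it deletes the closed neighbourhood of a vertex of largest degree among the universal vertices of $F$-copies, and it must then control all the remaining components together. This takes several levels of subcases and a divisibility argument.

We instead choose an $F$-copy $S$ so that $G - V(S)$ has a component $C$ with as many vertices as possible. Then only $C$ matters (Lemma~\ref{key}), and the induction step depends on whether one edge leaving $C$ meets all the others. No degree condition, divisibility argument or earlier isolation bound is needed.

Maximizing a component is a familiar device from the study of non-separating cycles (see, for example, \cite{TT}). What is new here, as far as we know, is its application to this problem. Lemma~\ref{delete} combines two standard observations from \cite{Borgcycles}. The sharpness argument is that of \cite{Borg}. Deleting an end of a linking edge and applying induction to the resulting pieces, as in our Case~1, also occurs in \cite[Case~1.2]{Borg} and in \cite{BB}. The graph formed by two $F$-copies in Lemma~\ref{two} is treated in a similar way in \cite[Case~2.2.2]{Borg}.

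\section{Proof of Theorem~\ref{main}}

Fix a graph $F$ with $k$ edges, $\ell$ vertices and a universal vertex. Note that $F$ is connected. We shorten $\iota(G,F)$ to $\iota(G)$ and `$F$-isolating' to `isolating'. The first two lemmas are routine.

\begin{lemma} \label{delete}
Let $u \in V(G)$ and $Y \subseteq N[u]$. If $G - Y$ is the union of vertex-disjoint graphs $G_0, \dots, G_s$, then $\iota(G) \leq 1 + \sum_{i=0}^s \iota(G_i)$.
\end{lemma}
\textbf{Proof.} An $F$-copy in $G$ either meets $Y$ or, being connected, lies in some $G_i$. Hence $u$ and smallest isolating sets of $G_0, \dots, G_s$ together form an isolating set of $G$.~\hfill$\Box$

\begin{lemma} \label{exc}
If $H$ is exceptional and $z \in V(H)$, then
\[ \iota(H) \leq \frac{e(H)+2}{k+2} \quad \mbox{and} \quad \iota(H - z) \leq \frac{e(H)+1}{k+2}. \]
\end{lemma}
\textbf{Proof.} If $H \simeq F$, then $e(H) = k$, $\iota(H) = 1$ and $\iota(H - z) = 0$. Otherwise, $k = 2$, $e(H) = 6$, $\iota(H) = 2$ and $\iota(H - z) = 1$.~\hfill$\Box$

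\medskip

The next lemma is the key to the proof. We say that an edge \emph{leaves} a subgraph $C$ if exactly one of its ends is in $V(C)$.

\begin{lemma} \label{key}
Suppose that $G$ contains an $F$-copy and has more than $\ell$ vertices. Then there are an $F$-copy $S$ in $G$ and a component $C$ of $G - V(S)$ with the following property: if an edge $xy$ leaves $C$, with $y \in V(C)$, then $G - (V(C) \cup \{x\})$ contains no $F$-copy.
\end{lemma}
\textbf{Proof.} Choose $S$ and $C$ with $|V(C)|$ as large as possible. If $G - (V(C) \cup \{x\})$ contained an $F$-copy $S'$, then $V(C) \cup \{x\}$ would induce a connected subgraph of $G - V(S')$. Thus $G - V(S')$ would have a component with more vertices than $C$.~\hfill$\Box$

\medskip

The last lemma deals with the one configuration that the induction does not settle. It is here that the $6$-cycle arises.

\begin{lemma} \label{two}
Let $G$ consist of an $F$-copy $S$, an exceptional graph $C$ vertex-disjoint from $S$, and two disjoint edges $xy$ and $x'y'$, where $x, x' \in V(S)$ and $y, y' \in V(C)$. If $G$ is not exceptional, then $\iota(G) \leq \frac{e(G)+1}{k+2}$.
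\end{lemma}
\textbf{Proof.} Since $S$ is connected and $x \neq x'$, the set $N[x]$ contains at least two vertices of $S$. It also contains $y$.

Suppose first that $F \simeq P_3$ and $C \simeq C_6$, and let $w$ be the vertex opposite $y$ on $C$. Deleting $N[\{x,w\}]$ leaves at most one vertex of $S$ and two non-adjacent vertices of $C$, so no edge other than $x'y'$ can remain. Hence $\iota(G) \leq 2 < \frac{11}{4} = \frac{e(G)+1}{k+2}$.

Now let $C \simeq F$. As $e(G) = 2k+2$, it is enough to show that $\iota(G) \leq 1$. Assume otherwise. Then $G - N[x]$ contains an $F$-copy $R$, which has at most $\ell - 2$ vertices in $S$ and at most $\ell - 1$ in $C$. The only edge between $S$ and $C$ available to $R$ is $x'y'$. Thus, if a universal vertex of $R$ lies in one of $S$ and $C$, then $R$ has at most one vertex in the other. Since $R$ has $\ell$ vertices, it follows that $V(R) = \{x'\} \cup V(C - y)$, that $y'$ is universal in $R$, and that $x'$ has degree $1$ in $R$. So $F$ has a vertex of degree $1$, and
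\[ xx' \notin E(G), \qquad V(C) \setminus \{y\} \subseteq N[y']. \]

The vertices $x$, $x'$, $y$, $y'$ play the same role in the description of $G$, so we may repeat this argument with each of them in place of $x$. We find that $y$ and $y'$ are non-adjacent, and that both are adjacent to all the other $\ell - 2$ vertices of $C$. As $C$ is connected, $\ell \geq 3$. As $C$ has a vertex of degree $1$, $\ell \leq 3$. Hence $C$ is a $3$-vertex path with ends $y$ and $y'$, and likewise $S$ is a $3$-vertex path with ends $x$ and $x'$. But then $F \simeq P_3$ and $G \simeq C_6$, so $G$ is exceptional, a contradiction.~\hfill$\Box$

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{main}.} Suppose that $G$ is as in Construction~\ref{const}. Every isolating set meets each of the $q$ disjoint sets $N[V(F_i)] = V(F_i) \cup \{v_i\}$, so $\iota(G) \geq q = \lfloor \frac{m+1}{k+2} \rfloor$. The assertion about equality therefore follows from the upper bound.

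As $\iota(G)$ is an integer, it remains to prove (\ref{bound}) for every connected graph $G$ that is not exceptional. We do so by induction on $|V(G)|$. We may assume that $G$ contains an $F$-copy, since otherwise $\iota(G) = 0$. If $|V(G)| = \ell$, then $\iota(G) = 1$, and $m \geq k+1$ because $G \not\simeq F$, so (\ref{bound}) holds.

Let $|V(G)| > \ell$, and take $S$ and $C$ as in Lemma~\ref{key}. Since $G$ is connected, some edge $xy$ leaves $C$, say with $y \in V(C)$. Every edge leaving $C$ has its other end in $S$, so $x \in V(S)$. By Lemma~\ref{key}, the graph
\[ G_0 = G - (V(C) \cup \{x\}) \]
contains no $F$-copy.

\medskip

\noindent
\textbf{Case 1:} \emph{Every edge leaving $C$ is incident with $x$ or $y$.} Let $H_1, \dots, H_s$ be the components of $C - y$ (possibly $s = 0$). Since $C$ is connected, $y$ has a neighbour $z_i$ in each $H_i$. Counting the edges of $S$, the edge $xy$, the edges of each $H_i$ and the edges $yz_i$, we get
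\begin{equation} m \geq k + 1 + \sum_{i=1}^s (e(H_i) + 1). \label{count}
\end{equation}
Put $G_i = H_i - z_i$ if $H_i$ is exceptional, and $G_i = H_i$ otherwise. By Lemma~\ref{exc} or the induction hypothesis, respectively, $\iota(G_i) \leq \frac{e(H_i)+1}{k+2}$. The set $Y = \{x,y\} \cup \{z_i \colon H_i \mbox{ is exceptional}\}$ is contained in $N[y]$. By the assumption of this case, $G - Y$ is the vertex-disjoint union of $G_0, G_1, \dots, G_s$. Lemma~\ref{delete} and (\ref{count}) give
\[ \iota(G) \leq 1 + \sum_{i=1}^s \frac{e(H_i)+1}{k+2} \leq \frac{m+1}{k+2}. \]

\medskip

\noindent
\textbf{Case 2:} \emph{Some edge $x'y'$ leaving $C$ is disjoint from $xy$.} Then $m \geq e(C) + k + 2$. The graph $G - V(S)$ is the vertex-disjoint union of $C$ and a subgraph of $G_0$. Applying Lemma~\ref{delete} with $Y = V(S)$ and $u$ a universal vertex of $S$, we obtain
\[ \iota(G) \leq 1 + \iota(C). \]
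If $C$ is not exceptional, then the induction hypothesis yields
\[ \iota(G) \leq 1 + \frac{e(C)+1}{k+2} \leq \frac{m+1}{k+2}. \]
If $C$ is exceptional and $m \geq e(C) + k + 3$, then Lemma~\ref{exc} yields
\[ \iota(G) \leq 1 + \frac{e(C)+2}{k+2} \leq \frac{m+1}{k+2}. \]
Finally, if $C$ is exceptional and $m = e(C) + k + 2$, then the connected graph $G$ consists of just $S$, $C$, $xy$ and $x'y'$, and (\ref{bound}) is given by Lemma~\ref{two}.~\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BB} M. Baluci, P. Borg, Isolation of $k$-cliques in uniform hypergraphs, arXiv:2611.17489.

\bibitem{Borgcycles} P. Borg, Isolation of cycles, Graphs Combin. 36 (2020), 631--637.

\bibitem{Borgreg} P. Borg, Isolation of regular graphs and $k$-chromatic graphs, Mediterr. J. Math. 21 (2024), paper 148.

\bibitem{Borg} P. Borg, Proof of a conjecture on isolation of graphs dominated by a vertex, Discrete Appl. Math. 371 (2025), 247--253; arXiv:2407.18126.

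\bibitem{BF} P. Borg, A. Farrugia, Proof of a conjecture on isolation of graphs with a universal vertex, arXiv:2506.09290.

\bibitem{BFK} P. Borg, K. Fenech, P. Kaemawichanurat, Isolation of $k$-cliques, Discrete Math. 343 (2020), paper 111879.

\bibitem{BFK2} P. Borg, K. Fenech, P. Kaemawichanurat, Isolation of $k$-cliques II, Discrete Math. 345 (2022), paper 112641.

\bibitem{CH} Y. Caro, A. Hansberg, Partial domination -- the isolation number of a graph, Filomat 31 (2017), 3925--3944.

\bibitem{Ore} O. Ore, Theory of Graphs, Amer. Math. Soc. Colloq. Publ. 38, American Mathematical Society, Providence, 1962.

\bibitem{TT} C. Thomassen, B. Toft, Non-separating induced cycles in graphs, J. Combin. Theory Ser. B 31 (1981), 199--224.

\bibitem{West} D.B. West, Introduction to Graph Theory, second edition, Prentice Hall, 2001.

\bibitem{ZW} G. Zhang, B. Wu, $k$-isolation in graphs, Discrete Appl. Math. 357 (2024), 99--111.

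\bibitem{Z} P. \.{Z}yli\'{n}ski, Vertex-edge domination in graphs, Aequ. Math. 93 (2019), 735--742.

\end{thebibliography}

\end{document}
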